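# A short proof of the characterization of $\mathcal R_1$ languages recognized by decide-and-halt automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golovkins, Kravtsev and Kravcevs proved that four models of quantum and probabilistic reversible automata recognize the same $\mathcal R$-trivial idempotent languages, namely those for which a certain linear system is consistent. We give a short, self-contained proof of the full theorem. For sufficiency, inclusion–exclusion turns any solution of the system into a random choice among three-state permutation automata. This one exact construction serves all four models. For necessity, we run the automaton on random words and obtain a solution as a limit of expected acceptance probabilities.

## 1. The theorem

### Languages and scores

Let $A$ be an alphabet of $n$ letters. For $w\in A^*$, let $\tau(w)=a_1\cdots a_k$ list the distinct letters of $w$ in order of first occurrence. Put $S_i=\{a_1,\dots,a_i\}$, so that $S_0=\emptyset$.

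A language $L\subseteq A^*$ is *$\mathcal R$-trivial idempotent*, or $\mathcal R_1$, if its syntactic monoid satisfies $xyx=xy$. Equivalently, whether $w\in L$ depends only on $\tau(w)$. Indeed, the identity allows any repeated letter to be deleted, and conversely $\tau(uxyxv)=\tau(uxyv)$ for all words $u,x,y,v$.

A *score* is a function $f:A^*\to\mathbb R$ of the form

$$
f(w)=x_0+\sum_{i=1}^{k}x(S_{i-1},a_i)+y(S_k). \tag{1}
$$

Here $x_0$, $x(S,a)$ and $y(S)$ are arbitrary real numbers, indexed by $S\subseteq A$ and $a\in A\setminus S$.

The system $\mathfrak L(L)$ of [1, Definition 6.4] has these numbers and $p_1,p_2$ as its unknowns. It reads

$$
f(w)\ge p_2\quad(w\in L),\qquad f(w)\le p_1\quad(w\notin L),\qquad p_1<p_2. \tag{2}
$$

For an $\mathcal R_1$ language this is a finite system, since $w$ and $\tau(w)$ give the same inequality.

### Automata

A *decide-and-halt* automaton has finitely many states, partitioned into non-halting, accepting and rejecting states. It starts in a non-halting state $q_{\rm in}$ and reads $\vdash w\dashv$, where $\vdash$ and $\dashv$ are end-markers.

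For each symbol, it applies that symbol's transition and then observes which of the three classes it is in. It continues, accepts or rejects accordingly. In the quantum models this observation is the measurement given by the coordinate projections $P_{\rm non},P_{\rm acc},P_{\rm rej}$. Reading $\dashv$ must make the automaton halt.

The four models differ in the transitions they allow.

| Model | Transition for each symbol |
|---|---|
| MM-QFA [2] | a unitary matrix |
| EQFA [3] | a fixed sequence of unitaries and orthogonal measurements |
| DH-PRA [4] | a doubly stochastic matrix |
| MM-BQFA [1] | a completely positive, trace-preserving map $\Phi$ with $\Phi(I)=I$ |

Every MM-QFA is an EQFA, and every EQFA is an MM-BQFA. A DH-PRA is also an MM-BQFA: replace each doubly stochastic matrix $D$ by the map with Kraus operators $\sqrt{D_{ij}}\,|i\rangle\langle j|$. This map preserves the trace and the identity, and acts as $D$ on diagonal matrices.

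Write $p(w)$ for the probability of accepting $w$. The automaton *recognizes* $L$ if there are $p_1<p_2$ such that $p\ge p_2$ on $L$ and $p\le p_1$ outside $L$.

> **Theorem.** For an $\mathcal R_1$ language $L$, the following are equivalent:
>
> (a) $\mathfrak L(L)$ is consistent;
>
> (b) an MM-QFA recognizes $L$;
>
> (c) an EQFA recognizes $L$;
>
> (d) a DH-PRA recognizes $L$;
>
> (e) an MM-BQFA recognizes $L$.
>
> When these conditions hold, each model recognizes $L$ with error bounded away from $1/2$, using at most $3(n+2)2^{n-1}$ states. Moreover, every symbol except $\vdash$ can be taken to permute the states.

By the inclusions between the models, it suffices to prove that (a) implies (b) and (d), and that (e) implies (a). Sections 3 and 4 do this.

## 2. Previous work and what is new

The equivalence of (a)–(e) is the main result of Golovkins, Kravtsev and Kravcevs [1, Theorems 8.4 and 8.5]. Earlier, Ambainis, Ķikusts and Valdats [6] gave necessary conditions for recognition by MM-QFA, and a characterization for a different subclass of the regular languages. I know of no proof of the equivalence other than that of [1]. The proof below simplifies both directions.

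**Sufficiency.** The proof in [1] normalizes a solution of (2) in four steps and builds an irreversible probabilistic automaton from it. It then approximates that automaton by a family of DH-PRA and, separately, by a family of MM-QFA built from Fourier matrices. Each family needs its own uniform convergence lemma. For $n\ge2$, the MM-QFA has at least $N^{\operatorname{lcm}(1,\dots,n-1)}$ states, where $N$ is a sufficiently large approximation parameter.

We replace these steps by the identity (3) below and one exact construction. The state bound and the permutation form in the Theorem are new by-products.

**Necessity.** The proof in [1] constructs idempotent limits of powers of the transition maps. This uses semisimplicity of the eigenvalues of modulus one, Jordan form and simultaneous Diophantine approximation. The von Neumann–Halperin theorem on products of projections is then applied to words with nested powers.

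We observe that the inequalities (2) survive averaging, so random words can be used in place of specially chosen ones. The powers of the averaged transition map converge, and none of those tools is needed.

**Borrowed ideas.** The languages $S^*aA^*$ are known to generate the $\mathcal R_1$ languages as a Boolean algebra [7]. We use the linear span of their indicators. Running reversible automata in superposition is a device used in [6]. Separating persistent from transient behaviour goes back to [5, 6], and Nayak [3] used random inputs to prove lower bounds on the number of states. Lemma 2 is known (see [8]), and Lemma 3 is a standard form of the mean ergodic theorem. Both are proved here, so the argument relies on no cited result.

## 3. From a score to an automaton

**Proposition 1.** *For every nonzero score $f$ there are a constant $C>0$, an MM-QFA and a DH-PRA such that both automata accept each word $w$ with probability exactly*

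$$
\frac12+\frac{f(w)}{2C}.
$$

*Both have $3(n+2)2^{n-1}$ states, and every symbol except $\vdash$ acts by a permutation.*

*Proof.* A *test* is a pair $(S,a)$ with $S\subseteq A$ and $a\in(A\cup\{\dashv\})\setminus S$. There are $m=n2^{n-1}+2^n=(n+2)2^{n-1}$ tests. For each test, define two functions from $A^*$ to $\{0,1\}$:

- $e_{S,a}(w)=1$ if and only if $a$ occurs in $w{\dashv}$ and the set of letters before its first occurrence is exactly $S$;
- $t_{S,a}(w)=1$ if and only if the first symbol of $w{\dashv}$ outside $S$ is $a$.

Formula (1) says that

$$
f=x_0+\sum_{S\subseteq A}\ \sum_{a\in A\setminus S}x(S,a)\,e_{S,a}+\sum_{S\subseteq A}y(S)\,e_{S,\dashv}.
$$

The first symbol outside $S$ is $a$ exactly when $a$ occurs and the letters before its first occurrence form a subset of $S$. By this observation and inclusion–exclusion,

$$
t_{S,a}=\sum_{R\subseteq S}e_{R,a},
\qquad\text{hence}\qquad
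e_{S,a}=\sum_{R\subseteq S}(-1)^{|S\setminus R|}\,t_{R,a}. \tag{3}
$$

So $f$ is a linear combination of the constant $1$ and the $\pm1$-valued functions $s_{S,a}=2t_{S,a}-1$. The constant is itself one of these functions, namely $s_{A,\dashv}$. Numbering the tests $1,\dots,m$, we can therefore write

$$
f=\sum_{j=1}^m c_js_j.
$$

Put $C=\sum_j|c_j|>0$ and $\pi_j=|c_j|/C$.

For the $j$th test $(S,a)$, take a non-halting state $q_j$ and two halting states $q_j^+,q_j^-$. A symbol $b\in A\cup\{\dashv\}$ permutes this triple as follows:

- if $b\in S$, it acts as the identity;
- if $b=a$, it swaps $q_j$ and $q_j^+$;
- otherwise, it swaps $q_j$ and $q_j^-$.

Started in $q_j$ on $w{\dashv}$, this automaton waits for the first symbol outside $S$. It then halts, in $q_j^+$ if $s_j(w)=1$ and in $q_j^-$ if $s_j(w)=-1$. If $c_j\ge0$, declare $q_j^+$ accepting and $q_j^-$ rejecting. If $c_j<0$, do the opposite.

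If triple $j$ is run with probability $\pi_j$, then $w$ is accepted with probability

$$
\sum_j\frac{|c_j|+c_js_j(w)}{2C}=\frac12+\frac{f(w)}{2C}.
$$

Take the disjoint union of the triples, with initial state $q_1$. Permutation matrices are both doubly stochastic and unitary, so only the transition for $\vdash$ depends on the model. Let it fix all halting states and act on $q_1,\dots,q_m$ as follows.

For the DH-PRA, use the circulant matrix with first column $(\pi_j)_j$. It is doubly stochastic and selects triple $j$ with probability $\pi_j$.

For the MM-QFA, use any orthogonal matrix with first column $(\sqrt{\pi_j})_j$. The triples span mutually orthogonal subspaces, each invariant under all later transitions and under the measurement projections. Their acceptance probabilities therefore add, again with weights $\pi_j$. ∎

**Proof that (a) implies (b) and (d).** Take a solution of (2) and subtract $(p_1+p_2)/2$ from $x_0$. The resulting score is at least $\delta=(p_2-p_1)/2>0$ on $L$ and at most $-\delta$ outside $L$. The automata of Proposition 1 then answer correctly with probability at least $\frac12+\frac{\delta}{2C}$. This also proves the last two assertions of the Theorem. ∎

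## 4. From an automaton to a score

Fix an MM-BQFA with transitions $\Phi_b$. Let $H$ be the real Euclidean space of Hermitian matrices indexed by its states, with $\langle X,Y\rangle=\operatorname{Tr}(XY)$. The non-halting part of the state evolves by the linear maps

$$
T_b:H\to H,\qquad T_bX=P_{\rm non}\,\Phi_b(X)\,P_{\rm non}.
$$

**Lemma 2.** *For all $X\in H$, $\|T_bX\|\le\|X\|$.*

*Proof.* Take spectral decompositions $X=\sum_j\lambda_jP_j$ and $\Phi_b(X)=\sum_i\mu_iQ_i$ into rank-one projections, with $\sum_jP_j=\sum_iQ_i=I$. Then

$$
\mu_i=\sum_jd_{ij}\lambda_j,\qquad\text{where } d_{ij}=\operatorname{Tr}\big(Q_i\Phi_b(P_j)\big).
$$

Since $\Phi_b$ preserves positivity, the trace and the identity, the matrix $(d_{ij})$ is doubly stochastic. By convexity of the square,

$$
\|\Phi_b(X)\|^2=\sum_i\mu_i^2\le\sum_{i,j}d_{ij}\lambda_j^2=\|X\|^2.
$$

Multiplying on both sides by $P_{\rm non}$ only replaces some matrix entries by zero. ∎

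For $S\subseteq A$, define

$$
M_S=\frac1{|S|+1}\Big(\mathrm{id}+\sum_{a\in S}T_a\Big),\qquad
F_S=\{X\in H:\ T_aX=X\text{ for all }a\in S\}.
$$

Let $E_S$ be the orthogonal projection of $H$ onto $F_S$. We have $F_\emptyset=H$, and $F_S\subseteq F_R$ whenever $R\subseteq S$. Hence

$$
E_\emptyset=\mathrm{id},\qquad E_SE_R=E_S\quad\text{for }R\subseteq S. \tag{4}
$$

**Lemma 3.** *As $N\to\infty$, $M_S^N\to E_S$.*

*Proof.* Write $M=M_S$ and $F=F_S$. The map $M$ fixes $F$ pointwise, and $\|M^*\|=\|M\|\le1$ by Lemma 2. For $Y\in F$,

$$
\|M^*Y-Y\|^2=\|M^*Y\|^2-2\langle Y,MY\rangle+\|Y\|^2\le0.
$$

So $M^*$ also fixes $F$ pointwise, and therefore $M$ maps $F^\perp$ into itself.

If $X\notin F$, then $X$ and the vectors $T_aX$, $a\in S$, are not all equal. They lie in the Euclidean ball of radius $\|X\|$, which is strictly convex. Their average therefore satisfies $\|MX\|<\|X\|$. By compactness of the unit sphere, the restriction of $M$ to $F^\perp$ has norm less than $1$, so its powers tend to zero. ∎

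**Proposition 4.** *There is a score $f$ such that, for every word $w$,*

$$
\inf_{u:\ \tau(u)=\tau(w)}p(u)\ \le\ f(w)\ \le\ \sup_{u:\ \tau(u)=\tau(w)}p(u).
$$

*Proof.* For a string of symbols $u=b_1\cdots b_r$, put

$$
T_u=T_{b_r}\cdots T_{b_1},\qquad
h_u(X)=\sum_{i=1}^r\operatorname{Tr}\big(P_{\rm acc}\,\Phi_{b_i}(T_{b_1\cdots b_{i-1}}X)\big).
$$

For the empty word $\varepsilon$, this means $T_\varepsilon=\mathrm{id}$ and $h_\varepsilon=0$. Each $h_u$ is a linear functional on $H$. For a density matrix $X$, the value $h_u(X)$ is the probability of accepting while reading $u$ from $X$. It lies in $[0,1]$ and does not decrease when $u$ is extended.

Let $x_0$ be the probability of accepting on $\vdash$, and let $\rho=T_\vdash(|q_{\rm in}\rangle\langle q_{\rm in}|)$. For any words $u_1,\dots,u_k\in A^*$, splitting according to when acceptance occurs gives

$$
p(u_1\cdots u_k)=x_0+\sum_{i=1}^k h_{u_i}\big(T_{u_{i-1}}\cdots T_{u_1}\rho\big)+h_\dashv\big(T_{u_k}\cdots T_{u_1}\rho\big). \tag{5}
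$$

Let $U(S,N)$ be the random word obtained by concatenating $N$ independent uniform choices from $S\cup\{\varepsilon\}$. Then $\mathbb E\,T_{U(S,N)}=M_S^N$.

Put $g_{S,N}=\mathbb E\,h_{U(S,N)}$. For each density matrix $X$, the sequence $g_{S,N}(X)$ is bounded and nondecreasing in $N$. Density matrices span $H$, so $g_{S,N}$ converges to a linear functional $g_S$. Let $f$ be the score with constant term $x_0$ and coefficients

$$
x(S,a)=g_{S\cup\{a\}}(E_S\rho),\qquad y(S)=h_\dashv(E_S\rho).
$$

Now fix $w$, with $\tau(w)=a_1\cdots a_k$, and form the random word

$$
W_N=U(S_1,N)\,U(S_2,N)\cdots U(S_k,N)
$$

from independent blocks. By (5) and independence,

$$
\mathbb E\,p(W_N)=x_0+\sum_{i=1}^k g_{S_i,N}\big(M_{S_{i-1}}^N\cdots M_{S_1}^N\rho\big)+h_\dashv\big(M_{S_k}^N\cdots M_{S_1}^N\rho\big).
$$

By Lemma 3 and (4), $M_{S_i}^N\cdots M_{S_1}^N\to E_{S_i}\cdots E_{S_1}=E_{S_i}$ for $0\le i\le k$, the empty product being $\mathrm{id}$. Hence

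$$
\lim_{N\to\infty}\mathbb E\,p(W_N)=x_0+\sum_{i=1}^k g_{S_i}(E_{S_{i-1}}\rho)+h_\dashv(E_{S_k}\rho)=f(w). \tag{6}
$$

The $i$th block of $W_N$ uses only letters of $S_i$, and it omits $a_i$ with probability $(i/(i+1))^N$. If block $i$ contains $a_i$ for every $i$, then $\tau(W_N)=a_1\cdots a_k$. So $\tau(W_N)=\tau(w)$ with probability tending to $1$. Since $0\le p\le1$, the limit (6) lies between the stated infimum and supremum. ∎

**Proof that (e) implies (a).** Suppose that the MM-BQFA recognizes $L$ with thresholds $p_1<p_2$, and take $f$ from Proposition 4. If $w\in L$, then every $u$ with $\tau(u)=\tau(w)$ lies in $L$, so $f(w)\ge p_2$. In the same way, $f(w)\le p_1$ if $w\notin L$. Thus (2) has a solution. This completes the proof of the Theorem. ∎

## 5. Two examples

**A recognizable language.** Let $A=\{a,b\}$ and $L=\{w:\tau(w)=ab\}$. Its indicator is $e_{\{a\},b}$, and (3) gives

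$$
2e_{\{a\},b}-1=s_{\{a\},b}-s_{\emptyset,b}-s_{A,\dashv}.
$$

Here $C=3$. A uniform choice among three of the triples in Section 3 therefore recognizes $L$ with probability $2/3$, in each of the four models.

**An unrecognizable language**, from [1]. Over $A=\{a,b,c\}$, every score satisfies

$$
f(ab)+f(bac)=f(ba)+f(abc).
$$

For $L=\{w:\tau(w)\in\{ab,bac\}\}$, the system (2) would then force $2p_2\le2p_1$. So none of the four models recognizes $L$.
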